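\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\arc}{\mathsf{s}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}

\newtheorem{introthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}

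\title[Desingularization without nondegeneracy]{Desingularization of rotating vortex patches without nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every simply connected rotating vortex patch with Lipschitz boundary is a limit of smooth rotating solutions of the planar Euler equations that have compactly supported vorticity, the same angular velocity, and the same symmetries. Radu and Stevenson asked whether rotating patches can be desingularized in this way, and answered the question for $C^{1,1}$ patches with a reflection symmetry and an invertible linearized operator. We assume neither symmetry nor invertibility, and we allow corners. Patches of arbitrary topology are covered under a sign condition on the stream function, which holds in particular when the boundary contains no stagnation point.

The cokernel of the linearized operator is removed by inserting, at an extremum of the stream function, a small smooth vortex structure whose multipole moments can be prescribed near zero to any finite order. We construct such structures in every semidefinite quadratic background flow, including Couette flow.
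\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Euler equations in the plane, steady rotating solutions, and vortex patches}

We identify $\R^2$ with $\C$ and write $\bN(x)=(2\pi)^{-1}\log|x|$ and $\grad^\perp=(-\pd_2,\pd_1)$. The vorticity $\tilde\omega$ of an ideal incompressible fluid filling the plane obeys
\[
\pd_t\tilde\omega+\grad^\perp(\bN\ast\tilde\omega)\cdot\grad\tilde\omega=0.
\]
A solution is \emph{steady rotating}, with angular velocity $\Omega\in\R$, if $\tilde\omega(t,x)=\omega(e^{-i\Omega t}x)$. The equations for $\omega$ and the relative stream function $\Psi$ are
\begin{equation}\label{euler}
\Psi=\bN\ast\omega-\Omega|x|^2/2\quad\text{and}\quad\grad^\perp\Psi\cdot\grad\omega=0.
\end{equation}
The best known weak solutions of~\eqref{euler} are characteristic functions.

\begin{defn}[Rotating patches]\label{def patch}
Let $D\subset\R^2$ be a nonempty bounded open set that is locally, in suitable coordinates, the region below a Lipschitz graph. Its boundary $\Sigma$ is a finite union of disjoint Jordan curves $\Sigma_i$. We call $(D,\Omega)$ a rotating patch if the function $\Psi=\bN\ast\one_D-\Omega|x|^2/2$ equals a constant $c_i$ on each $\Sigma_i$. If $D$ is also simply connected, we call it a V-state.
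\end{defn}

The condition on $\Psi$ says exactly that $\omega=\one_D$ solves~\eqref{euler} in the sense of distributions. Disks and Kirchhoff's ellipses are the classical examples.

Radu and Stevenson~\cite[Section 1.1]{RS} asked whether V-states are limits of smooth steady rotating solutions with compactly supported vorticity and the same discrete symmetries. We show that the answer is yes for every V-state in the sense of Definition~\ref{def patch}.

\subsection{Survey of prior work}

V-states other than disks and ellipses were found numerically by Deem and Zabusky~\cite{DZ}. Local branches issuing from the disk were obtained by Burbea~\cite{Bu} and by Hmidi, Mateu, and Verdera~\cite{HMV}, and they were continued globally by Hassainia, Masmoudi, and Wheeler~\cite{HMW}. There are also branches issuing from ellipses~\cite{CCG1}, doubly connected patches~\cite{HHMV}, and patches with several components~\cite{HM,HW}. In the direction of rigidity, we shall use the following theorem of G\'omez-Serrano, Park, Shi, and Yao~\cite{GPSY}, which Fan, Wang, and Zhan~\cite[Theorem 1.1]{FWZ} extended to all patches bounded by finitely many disjoint Jordan curves:
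\begin{equation}\label{rigidity}
\text{a rotating patch with $\Omega\notin(0,1/2)$ is radially symmetric about some point.}
\end{equation}

The boundary of a V-state need not be smooth. Wang, Zhang, and Zhou~\cite{WZZ} proved that a Lipschitz V-state has at most finitely many singular points, each of which is a right angle. Huang, Tong, and Zheng~\cite{HTZ} recently constructed $m$-fold symmetric V-states with such corners for every $m\ge12$.

Much less is known about desingularization. Castro, C\'ordoba, and G\'omez-Serrano~\cite{CCG2} built nonradial rotating solutions with compactly supported $C^2$ vorticity near the disk, and Elgindi and Huang~\cite{EH1} desingularized the Bahouri--Chemin patch on the torus. The closest result to ours, and the only general one that we know of, is~\cite[Theorem 1]{RS}. It applies to a V-state with $C^{1,1}$ boundary, dihedral symmetry, and positive outer normal derivative $\pd_\nu\Psi$, provided that the equation
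\begin{equation}\label{nondeg}
\phi(x)+\int_\Sigma\bN(x-y)\frac{\phi(y)}{\pd_\nu\Psi(y)}\dd\arc(y)=0,\qquad x\in\Sigma,
\end{equation}
has no nonzero solution with that symmetry. Here $\arc$ is arclength measure on $\Sigma$. This nondegeneracy condition is verified in~\cite{RS} for the ellipses outside a countable family, on which it fails, and for Burbea's V-states close to the disk.

A similar invertibility hypothesis appears in the general flexibility theorem of Elgindi and Huang~\cite{EH2} for smooth steady states. That paper also treats one explicit degenerate state, the cellular flow, by a Lyapunov--Schmidt argument.

\subsection{Main results and discussion}

The three theorems below are proved in Section~\ref{sec synthesis}.

\begin{introthm}[Desingularization of all V-states]\label{thm1}
Let $(D,\Omega)$ be a V-state or, more generally, a rotating patch whose components are simply connected. There exist $C,\theta,\ep_\star>0$, a finite set $Z\subset\R^2\setminus\Sigma$, and functions $\omega_\ep\in C^\infty_{\mathrm c}(\R^2)$, $0<\ep\le\ep_\star$, with the following properties.
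\begin{enumerate}
\item The functions $\omega_\ep$ and $\Psi_\ep=\bN\ast\omega_\ep-\Omega|x|^2/2$ solve~\eqref{euler} classically.
\item Every element of $O(2)$ that preserves $D$ also preserves $\omega_\ep$.
\item We have
\[
\norm{\omega_\ep}_{L^\infty}+\ep\norm{\grad\omega_\ep}_{L^\infty}\le C\quad\text{and}\quad\norm{\omega_\ep-\one_D}_{L^1}\le C\ep^\theta.
\]
Outside any given neighborhood of $\Sigma\cup Z$, we have $\omega_\ep=\one_D$ for all small $\ep$.
\item As $\ep\to0$, we have $\norm{\grad(\Psi_\ep-\Psi)}_{C^\alpha_{\mathrm b}(\R^2)}\to0$ for every $\alpha\in(0,1)$, and $\norm{\grad\omega_\ep}_{L^1}\to\arc(\Sigma)$.
\end{enumerate}
\end{introthm}

The theorem applies to every Kirchhoff ellipse, to every point of the global branches of~\cite{HMW}, and to the patches with corners of~\cite{HTZ}. It is a special case of a result that allows holes.

\begin{introthm}[Patches of arbitrary topology]\label{thm2}
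The conclusions of Theorem~\ref{thm1} hold for every rotating patch in which each curve $\Sigma_i$ satisfies at least one of the following conditions:
\begin{enumerate}
\item[(a)] $\Psi<c_i$ at all points of $D$ near $\Sigma_i$;
\item[(b)] $\Psi>c_i$ at all points of $\R^2\setminus\overline D$ near $\Sigma_i$;
\item[(c)] $\grad\Psi\neq0$ on $\Sigma_i$.
\end{enumerate}
\end{introthm}

These results have three limitations. First, we do not treat boundaries that fail to be Lipschitz, nor patches with holes in which some boundary curve violates all of (a), (b), and (c). Second, $\omega_\ep$ is uniformly bounded, but near $Z$ it need not take values in $[0,1]$. Third, the exponent $\theta$ depends on the patch. For nondegenerate patches, the construction of~\cite{RS} has $Z=\varnothing$ and gives the better rate $\ep\log(1/\ep)$.

To state our main tool we need some terminology. Let $\fe$ be the three-dimensional space of infinitesimal rigid motions $X(x)=b+\vartheta x^\perp$. We say that $\sigma\in C^1_{\mathrm c}(\R^2)$ is \emph{steady in} an external stream function $\Phi$ if $\grad^\perp(\Phi+\bN\ast\sigma)\cdot\grad\sigma=0$. A function or measure $\sigma$ is \emph{balanced in} $\Phi$ if it feels no net force or torque:
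\[
\int X\cdot\grad\Phi\dd\sigma=0\quad\text{for all }X\in\fe.
\]
The moments of $\sigma$ are $M_k(\sigma)=\int z^k\dd\sigma(z)$, and we write $M_{\le N}=(M_0,\dots,M_N)\in\M_N:=\R\times\C^N$. Finally, $\sH_R$ is the space of bounded harmonic functions on $B_R=B(0,R)$, with the supremum norm.

\begin{introthm}[Existence of actuators]\label{thm3}
Let $Q$ be a nonzero semidefinite quadratic form on $\R^2$, let $H\subset O(2)$ be a finite group preserving $Q$, and let $N\ge2$. There exist $R>0$ and a bounded, continuous, $H$-equivariant map $(h,m)\mapsto\sigma[h,m]$ from a neighborhood of the origin in $\sH_R\times\M_N$ into $C^1(\R^2)$ such that the following hold.
\begin{enumerate}
\item Each $\sigma[h,m]$ is smooth and is supported in a fixed compact subset of $B_R$.
\item $M_{\le N}(\sigma[h,m])=m$.
\item If $\sigma[h,m]$ is balanced in $Q+h$, then it is steady in $Q+h$.
\end{enumerate}
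\end{introthm}

We call such a map an \emph{actuator} of order $N$. At $(h,m)=(0,0)$ it is a steady state that is invisible from far away up to order $N$, and its far field can be changed in any direction.

Here is the idea of the proof of Theorem~\ref{thm2}. As in~\cite{RS}, we replace the jump of the vorticity across $\Sigma$ by a steep function of the unknown stream function. When~\eqref{nondeg} has nontrivial solutions, this leaves finitely many equations unsolved, and for a general patch nothing is known about them. To solve them, we place an actuator of small size $r$ at an extremum $p\notin\Sigma$ of $\Psi$. It supplies arbitrary multipoles at $p$ of order at most $N$ and strength up to about $r^{N+2}$, at the cost of an error $O(r^{N+3})$. By unique continuation across $\Sigma$, an element of the cokernel cannot vanish to infinite order at $p$. Hence these multipoles span the cokernel when $N$ is large, and Schauder's theorem gives a solution. We also use the multipoles to make the perturbation of $\Psi$ vanish at the corners of $\Sigma$. With this constraint, the integral operator in~\eqref{nondeg} is compact in $C^{1/2}$.

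The actuators are built from a stationary polygon of point vortices, which looks like a single vortex from far away but has adjustable moments. What remains is to hide its circulation. If $Q$ is definite, a weak layer of vorticity on closed streamlines does this. The Hessian at $p$ may be degenerate, however, and then $Q$ is the stream function of Couette flow, which has no closed streamlines. In this case we use an iteration that doubles the number of vanishing moments at each step.

Several ingredients come from earlier work. The local stream function formulation and its linearization are those of~\cite{RS}. Removing a cokernel by extra parameters, subject to balancing conditions, is a familiar principle in gluing constructions such as~\cite{Ka}. Centered vortex polygons are classical~\cite{Aref}, and so is the replacement of point vortices by small cores; see~\cite{SV,CLW} and, for the use of the force and torque identities, \cite{HW}. Our analysis of corners adapts that of~\cite{WZZ}.

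Section~\ref{sec actuators} constructs the actuators. Section~\ref{sec patch} contains the analysis near the patch, and Appendix~\ref{appendix} contains two auxiliary lemmas.

\subsection{Conventions of notation}

We let $\sG_R\supset\sH_R$ be the Banach space of bounded functions on $B_R$ with constant Laplacian. If $\Phi$ has constant Laplacian and $X\in\fe$, then $X\cdot\grad\Phi$ is harmonic. Densities are identified with measures, and $T_{a,r}\sigma$ is the push-forward of $\sigma$ under $y\mapsto a+ry$.

For $m\in\M_N$, the \emph{multipole} $[m]_a$ is the distribution
\[
\langle[m]_a,\varphi\rangle=m_0\varphi(a)+\Re\sum_{k=1}^N\frac{2m_k}{k!}\pd_z^k\varphi(a).
\]
We write $[m]=[m]_0$, so that $M_{\le N}([m])=m$. If $\sigma\in\sH_R^*$, $\varphi\in\sH_\varrho$, and $rR\le\varrho/2$, then Taylor expansion of $\varphi$ gives
\begin{equation}\label{tail}
|\langle\sigma-[M_{\le N}(\sigma)],\varphi(r\,\cdot)\rangle|\le C_{N,R,\varrho}\,r^{N+1}\norm{\sigma}_{\sH_R^*}\norm{\varphi}_{\sH_\varrho}.
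\end{equation}

For $X\in\fe$ we have $(X(x)-X(y))\cdot\grad\bN(x-y)=0$, so a vorticity exerts no force or torque on itself:
\begin{equation}\label{self}
\int\sigma\,X\cdot\grad(\bN\ast\sigma)=0.
\end{equation}
If $\sigma$ is steady in $\Phi$, then $\sigma\grad(\Phi+\bN\ast\sigma)$ is curl free, and hence is the gradient of a compactly supported function. Since $X$ is divergence free, it follows that
\begin{equation}\label{steady balanced}
\text{if $\sigma$ is steady in $\Phi$, then $\sigma$ is balanced in $\Phi$.}
\end{equation}

When we apply the implicit function theorem to an equivariant submersion, we first restrict it to an invariant complement of the kernel of its derivative. The solution map is then equivariant, by uniqueness.

\section{Existence of actuators}\label{sec actuators}

Throughout this section $Q$ is a quadratic form, possibly zero, $H\subset O(2)$ is a finite group preserving $Q$, and $N\ge2$.

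\subsection{Regular point vortex equilibria}

A \emph{configuration} is a list $\mathbf v=(z_j,\Gamma_j)_j$ of at least two distinct points $z_j$ and nonzero real circulations $\Gamma_j$. We identify it with the measure $\sum_j\Gamma_j\delta_{z_j}$. In an external stream function $\Phi$, the forces $F=(F_j)_j$ are
\[
F_j(\mathbf v;\Phi)=\Gamma_j\Big(\grad\Phi(z_j)+\sum_{k\neq j}\Gamma_k\grad\bN(z_j-z_k)\Big),
\]
and $\mathbf v$ is an \emph{equilibrium} in $\Phi$ if they all vanish. As in~\eqref{self},
\begin{equation}\label{noether}
\sum_jX(z_j)\cdot F_j(\mathbf v;\Phi)=\int X\cdot\grad\Phi\dd\mathbf v\quad\text{for }X\in\fe.
\end{equation}
For $\Phi=Q$ the right side is a linear function of $M_{\le2}(\mathbf v)$. Differentiating~\eqref{noether} at an equilibrium therefore gives three independent linear relations on the range of the derivative of the map
\begin{equation}\label{FM}
\mathbf v\mapsto\big(F(\mathbf v;Q),M_{\le N}(\mathbf v)\big).
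\end{equation}

\begin{defn}[Regular equilibria]
An equilibrium $\mathbf v^0$ in $Q$ is $N$-regular if the range of the derivative of~\eqref{FM} at $\mathbf v^0$, taken with respect to both positions and circulations, has codimension exactly three.
\end{defn}

Given $\mathbf v^0=(z_j^0,\Gamma_j^0)_j$, let $\Pi$ be the orthogonal projection in the space of forces whose kernel is $\{(Y(z_j^0))_j:Y\in\fe\}$. If $\mathbf v^0$ is $N$-regular, then the three relations are the only ones, and so $(\Pi F,M_{\le N})$ is a submersion at $\mathbf v^0$. Moreover, if the points $\hat z_j$ are close to the $z_j^0$, then the bilinear form $\sum_jX(\hat z_j)\cdot Y(z_j^0)$ on $\fe$ is nondegenerate. Hence
\begin{equation}\label{multiplier}
\Pi F=0\ \text{ and }\ \sum_jX(\hat z_j)\cdot F_j=0\text{ for all }X\in\fe\quad\text{imply}\quad F=0.
\end{equation}

\begin{lem}[The stationary polygon]\label{lem polygon}
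Let $n>2N$. Place vortices of circulation $1$ at the $n$th roots of unity $z_1,\dots,z_n$, and a vortex of circulation $-(n-1)/2$ at $z_0=0$. This is an $N$-regular equilibrium in $Q=0$, with $M_{\le N}=((n+1)/2,0,\dots,0)$.
\end{lem}
\begin{proof}
Let $w$ run over the $n$th roots of unity other than $1$. Then $\sum_w(1-w)^{-1}=(n-1)/2$, which shows that the configuration is an equilibrium. The moments are as stated. Taking successive differences gives $\sum_ww^k/(1-w)=k-(n+1)/2$ for $1\le k\le n$. Expanding geometric sums, we find for $0\le l<n$ that
\begin{equation}\label{root sums}
\sum_w\frac{1-w^{l+1}}{1-w}=n-1-l,\qquad\sum_w\frac{1-w^{l+1}}{(1-w)^2}=\frac{n-1}2-\frac{l(n-l)}2.
\end{equation}

A functional annihilating the range of the derivative of~\eqref{FM} is given by numbers $\zeta_j\in\C$ and a polynomial $P=\sum_{l\le N}p_lz^l$, with $p_0$ real, such that the polygon is a critical point of
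\[
\mathbf v\mapsto2\pi\sum_j\zeta_j\cdot F_j+\Re\int P\dd\mathbf v=\Re\Big[\sum_{j<k}\Gamma_j\Gamma_k\frac{\zeta_j-\zeta_k}{z_j-z_k}+\sum_j\Gamma_jP(z_j)\Big].
\]
Differentiating in $z_j$ and in $\Gamma_j$ gives
\begin{equation}\label{coker}
P'(z_j)=\sum_{k\neq j}\Gamma_k\frac{\zeta_j-\zeta_k}{(z_j-z_k)^2},\qquad\Re\Big[P(z_j)+\sum_{k\ne j}\Gamma_k\frac{\zeta_j-\zeta_k}{z_j-z_k}\Big]=0.
\end{equation}
Write $\zeta_j=\sum_{l=0}^{n-1}a_lz_j^{l+1}$ for $j\ge1$. After subtracting a rigid motion we may assume that $\zeta_0=0$ and $a_0\in\R$. We must show that the functional is then zero.

By~\eqref{root sums}, the first equation of~\eqref{coker} for $j\ge1$ reads
\[
\sum_llp_lz_j^l=-\sum_l\frac{l(n-l)}2a_lz_j^l.
\]
Thus $p_l=-(n-l)a_l/2$ for $1\le l\le N$, and $a_l=0$ for $l>N$. The second equation for $j\ge1$ now reads
\[
\Re\Big[p_0+\frac{n-1}2a_0-\sum_{l=1}^N\frac{l+1}2a_lz_j^l\Big]=0.
\]
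Since $n>2N$, it follows that $a_l=p_l=0$ for $l\ge1$ and that $p_0+(n-1)a_0/2=0$. The second equation for $j=0$ is $p_0+na_0=0$. Hence $a_0=p_0=0$.
\end{proof}

Every finite subgroup of $O(2)$ preserves regular polygons with arbitrarily many vertices. After a rotation, and after dividing the circulations by $(n+1)/2$, we obtain for each $N$ an $H$-invariant $N$-regular equilibrium in $Q=0$ with $M_{\le N}=(1,0,\dots,0)$. We call it a \emph{unit polygon of order $N$}. It can be substituted for a single vortex.

\begin{lem}[Replacing a vortex by a polygon]\label{lem replace}
Let $\mathbf v$ be an $H$-invariant equilibrium in $Q$ with a vortex at the origin. There is an $H$-invariant $N$-regular equilibrium in $Q$ with the same moments $M_{\le N}$.
\end{lem}
\begin{proof}
Let $\Gamma_0$ be the circulation at the origin, and let $\Phi=Q+\sum_{j\neq0}\Gamma_j\bN(\cdot-z_j)$, so that $\grad\Phi(0)=0$. Let $E$ be the finite-dimensional space of harmonic functions near $0$ spanned by the harmonic polynomials of degree at most $N$, the functions $\pd_1\bN(z_j-\cdot)$ and $\pd_2\bN(z_j-\cdot)$ for $j\ne0$, and the functions $X\cdot\grad\Phi$ for $X\in\fe$.

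Filter $E$ by the order of vanishing at $0$, and choose $H$-invariant complements. This gives $E=E_0\oplus\dots\oplus E_{N'}$, where each nonzero element of $E_k$ vanishes to order exactly $k$. For $e=\sum_ke_k$, set $e^\rho=\sum_k\rho^{-k}e_k(\rho\,\cdot)$. This family extends smoothly to $\rho=0$, and $e\mapsto e^0$ is an injection of $E$ into the harmonic polynomials of degree at most $N'$.

Let $\mathbf w^0$ be a unit polygon of order $N'$, with projection $\Pi$. For $\mathbf w$ near $\mathbf w^0$, consider the equations
\begin{equation}\label{replace eq}
\Pi F\big(\mathbf w;\Gamma_0^{-1}\Phi(\rho\,\cdot)\big)=0,\qquad\int e^\rho\dd\mathbf w=e^\rho(0)\quad\text{for all }e\in E.
\end{equation}
At $\rho=0$ they are solved by $\mathbf w^0$, and their derivative in $\mathbf w$ is onto. So for small $\rho>0$ they have an $H$-invariant solution $\mathbf w$ at which the derivative is still onto.

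Replace the vortex $\Gamma_0\delta_0$ of $\mathbf v$ by $\tau=\Gamma_0T_{0,\rho}\mathbf w$. By~\eqref{replace eq}, $\tau-\Gamma_0\delta_0$ annihilates $E$. Hence the moments $M_{\le N}$ and the forces on the old vortices are unchanged, and $\tau$ is balanced in $\Phi$. By~\eqref{noether}, \eqref{multiplier}, and~\eqref{replace eq}, the forces on the new vortices vanish as well.

The functions $\pd_1\bN(z_j-\cdot)$ and $\pd_2\bN(z_j-\cdot)$ are linearly independent modulo polynomials. Thus, by varying $\mathbf w$ alone, we can prescribe the first variations of the moments, of the forces on the old vortices, and of $\Pi$ applied to the forces on the new ones. The range of the derivative of~\eqref{FM} therefore has codimension at most three.
\end{proof}

\subsection{Realization by smooth vorticity}

We next replace point vortices by smooth cores. Fix a radial, nonincreasing function $w_0\in C_{\mathrm c}^\infty(B_{1/2})$ that has integral one and is constant near the origin. The function $u_0=\bN\ast w_0$ is strictly increasing in $|x|$. Hence $w_0=\mathsf f(u_0)$ for some $\mathsf f\in C^\infty(\R)$ that is constant near $(-\infty,u_0(0)]$.

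\begin{lem}[A single core]\label{lem core}
There is a smooth $O(2)$-equivariant map $g\mapsto w[g]$, from a neighborhood of $0$ in $C^1(\overline{B_1})$ into $C^1(\overline{B_1})$, such that $w[0]=w_0$, each $w[g]$ is supported in $\overline{B_{3/4}}$, and
\[
w[g]=\mathsf f(\bN\ast w[g]+g+l)\quad\text{in }B_1
\]
for some affine function $l$.
\end{lem}
\begin{proof}
Let $Jv=v-v(0)-\grad v(0)\cdot x$. We solve the equation $u=u_0(0)+J(\bN\ast\mathsf f(u)+g)$ near $(u_0,0)$ by the implicit function theorem in $C^1(\overline{B_1})$, and set $w[g]=\mathsf f(u)$. The derivative in $u$ is a compact perturbation of the identity, so it suffices to show that it is injective.

Let $v=J(\bN\ast(Vv))$, where $V=\mathsf f'(u_0)$ is compactly supported in $B_1\setminus\{0\}$. This formula extends $v$ to the plane. The angular Fourier coefficients of $v$ solve
\[
v_k''+v_k'/r-k^2v_k/r^2=Vv_k.
\]
For $|k|\le1$ they vanish near $r=0$, because $v$ is harmonic there and $v(0)=0$, $\grad v(0)=0$. Hence they vanish identically. For $|k|\ge2$, we use that $u_0'>0$ solves the equation with $k=1$. The quotient $q=v_k/u_0'$ satisfies $(r(u_0')^2q')'=(k^2-1)(u_0')^2q/r$ and tends to zero as $r\to0$ and as $r\to\infty$. By the maximum principle, $q=0$.
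\end{proof}

\begin{prop}[Realization of regular equilibria]\label{prop realize}
Let $\mathbf v^0$ be an $H$-invariant $N$-regular equilibrium in $Q$, contained in $B_R$. For each sufficiently small $\delta\ge0$ there is an $H$-equivariant map $(g,m)\mapsto\sigma_\delta[g,m]$, defined near $(0,M_{\le N}(\mathbf v^0))$ in $\sG_R\times\M_N$, with the following properties.
\begin{enumerate}
\item Its values are supported in a fixed compact subset of $B_R$ and satisfy $M_{\le N}(\sigma_\delta[g,m])=m$. It is Lipschitz as a map into $\sH_R^*$.
\item If $\delta=0$, the values are configurations, and $\sigma_0[g,m]$ is an equilibrium in $Q+g$ whenever it is balanced in $Q+g$.
\item If $\delta>0$, the values are smooth functions, the map is bounded and continuous into $C^1$, and $\sigma_\delta[g,m]$ is steady in $Q+g$ whenever it is balanced in $Q+g$.
\end{enumerate}
\end{prop}
\begin{proof}
For $\mathbf v$ near $\mathbf v^0$, for $w_j\in C^1(\overline{B_1})$ near $w_0$, and for small $\delta\in\R$, set
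\[
\sigma_j=\Gamma_jT_{z_j,\delta}w_j,\qquad\Phi_j=Q+g+\sum_{k\neq j}\bN\ast\sigma_k.
\]
Consider the equations
\[
w_j=w\big[\Gamma_j^{-1}\big(\Phi_j(z_j+\delta\,\cdot)-\Phi_j(z_j)\big)\big].
\]
Their right sides are smooth in all variables, by interior estimates for $g$, and they equal $w_0$ when $\delta=0$. So they determine the $w_j$ as smooth functions of $(\mathbf v,g,\delta)$.

Let $\sigma=\sum_j\sigma_j$ and $\tilde F_j=\int\grad\Phi_j\dd\sigma_j$. The quantities $\tilde F$ and $M_{\le N}(\sigma)$ are smooth in $(\mathbf v,g,\delta)$, and at $\delta=0$ they equal $F(\mathbf v;Q+g)$ and $M_{\le N}(\mathbf v)$. By $N$-regularity we can solve
\[
\Pi\tilde F=0,\qquad M_{\le N}(\sigma)=m
\]
for $\mathbf v$ as a smooth function of $(g,m,\delta)$. This defines $\sigma_\delta[g,m]$ and proves the first item. The second item follows from~\eqref{noether} and~\eqref{multiplier}.

Let $\delta>0$. By Lemma~\ref{lem core}, in $B(z_j,\delta)$ the density $\sigma_j$ is a smooth function of $\bN\ast\sigma_j+\Phi_j-b_j\cdot x$ for some $b_j\in\R^2$. Hence $\sigma_j$ is smooth, by elliptic regularity, and it is steady in $\Phi_j-b_j\cdot x$. By~\eqref{steady balanced},
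\[
\tilde F_j=b_j\int\sigma_j\quad\text{and}\quad\int X\cdot\grad\Phi_j\dd\sigma_j=X(\hat z_j)\cdot\tilde F_j\quad\text{for }X\in\fe,
\]
where $\hat z_j$ is the centroid of $\sigma_j$. Summing over $j$ and using~\eqref{self}, we get $\sum_jX(\hat z_j)\cdot\tilde F_j=\int X\cdot\grad(Q+g)\dd\sigma$. If $\sigma$ is balanced, then~\eqref{multiplier} gives $\tilde F=0$. Thus every $b_j$ vanishes and $\sigma$ is steady.
\end{proof}

\subsection{Elliptical background flows}

\begin{prop}[Actuators for definite forms]\label{prop elliptic}
Theorem~\ref{thm3} holds for $Q=(\beta x_1^2+x_2^2)/2$ with $0<\beta\le1$.
\end{prop}
\begin{proof}
Let $\mathcal O=\{1\le Q\le4\}$, which lies at positive distance from $B_1$, and fix $R$ with $\mathcal O\subset B_R$. Functions in $C^0(\mathcal O)$ are extended by zero.

\emph{Step 1: hiding a weak point vortex.} Let $K=\lfloor N/2\rfloor$ if $\beta<1$, and let $K=0$ if $\beta=1$. Choose $f_0,\dots,f_K\in C_{\mathrm c}^\infty((2,3))$ with $\int f_k(s)s^j\dd s=\delta_{jk}$ for $0\le j,k\le K$. For small $(t,\eta)\in\R^{K+1}\times\R$, put $f=\sum_kt_kf_k$. The equation
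\[
\ell=f(Q+\eta\bN+\bN\ast\ell)\quad\text{in }\mathcal O
\]
has a unique small solution $\ell=\ell(t,\eta)\in C^0(\mathcal O)$. It is smooth in $(t,\eta)$, and $\pd_{t_k}\ell(0,0)=f_k(Q)$. By uniqueness, $\ell$ has all the orthogonal symmetries of $Q$. So its odd moments vanish and its even moments are real, and if $\beta=1$ then all its moments except $M_0$ vanish.

In the coordinates $z=\sqrt{2s}(\beta^{-1/2}\cos\vartheta+i\sin\vartheta)$ we compute
\[
M_{2j}(f_k(Q))=\frac{2\pi}{\sqrt\beta}\binom{2j}j\Big(\frac{\beta^{-1}-1}2\Big)^j\delta_{jk},\qquad0\le j,k\le K.
\]
This matrix is invertible. Hence for small $\eta$ there is $t=O(\eta)$ such that $\ell_0=\ell(t,\eta)$ satisfies
\[
M_{\le N}(\ell_0)=-m^0,\quad\text{where }m^0=(\eta,0,\dots,0).
\]
Let $C_0$ be the norm of the operator $\ell\mapsto\bN\ast(\ell-[M_{\le N}(\ell)])$ on $C^0(\mathcal O)$. We fix $\eta>0$ so small that $C_0\norm{f'}_{L^\infty}\le1/4$ and $|\eta\bN+\bN\ast\ell_0|\le1/4$ on $\mathcal O$.

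\emph{Step 2: inserting the polygon.} Let $\sigma^{\mathrm P}$ be the map that Proposition~\ref{prop realize} associates with a unit polygon of order $N$ in $B_2$, for some fixed $\delta>0$. For $\Phi$ in a bounded subset of $\sG_1$, for $|m-m^0|\le C\rho^{N+1/2}$, and for small $\rho>0$, define
\[
\tau[\Phi,m]=\eta\,T_{0,\rho}\,\sigma^{\mathrm P}\big[\eta^{-1}(\Phi(\rho\,\cdot)-\Phi(0)),\ (\eta^{-1}\rho^{-k}m_k)_{k\le N}\big].
\]
This function has moments $m$, and it is steady in $\Phi$ whenever it is balanced in $\Phi$. By~\eqref{tail}, the element $\tau[\Phi,m]-[m]$ of $\sH_1^*$ has norm $O(\rho^{N+1})$, and its Lipschitz constant in $(\Phi,m)$ is $O(\rho^{N+1}\rho^{-N})=O(\rho)$.

Given $\norm h_{\sH_R}+|m|\le\rho^{N+1}$, consider the equation
\begin{equation}\label{layer}
\ell=f(\Phi+\bN\ast\tau)\ \text{ in }\mathcal O,\quad\text{where }\ \Phi=Q+h+\bN\ast\ell,\quad\tau=\tau[\Phi,m-M_{\le N}(\ell)],
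\end{equation}
on the ball $\norm{\ell-\ell_0}_{C^0(\mathcal O)}\le\rho^{N+1/2}$. At $\ell=\ell_0$ the right side is $\ell_0+O(\rho^{N+1})$. Its Lipschitz constant in $\ell$ is at most $\norm{f'}_{L^\infty}(C_0+O(\rho))\le1/2$. So for a fixed small $\rho$ there is a unique solution, and it is continuous and equivariant in $(h,m)$.

The argument of $f$ in~\eqref{layer} is within $1/2$ of $Q$. Hence $\ell$ is supported in $\{3/2\le Q\le7/2\}$, it is smooth, and it depends continuously on $(h,m)$ in $C^1$. Set $\sigma[h,m]=\ell+\tau$, which has moments $m$. The layer $\ell$ is steady in $Q+h+\bN\ast\tau$. By~\eqref{self} and~\eqref{steady balanced}, it follows that
\[
\int(\ell+\tau)\,X\cdot\grad(Q+h)=\int\tau\,X\cdot\grad\Phi\quad\text{for }X\in\fe.
\]
If $\sigma[h,m]$ is balanced in $Q+h$, then $\tau$ is therefore balanced, and hence steady, in $\Phi$. So $\sigma[h,m]$ is steady in $Q+h$.
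\end{proof}

\subsection{Couette flow}

In this subsection $Q=x_2^2/2$. A configuration is \emph{symmetric} if it is invariant under the reflections in both coordinate axes, which generate the orthogonal symmetry group of $Q$. Its odd moments then vanish and its even moments are real. We say that it has \emph{decay order} $n$ if $M_0=\dots=M_{n-2}=0$ and $M_{n-1}\neq0$.

\begin{lem}[Doubling]\label{lem doubling}
Suppose that there is a symmetric equilibrium in $Q$ that has a vortex at the origin and decay order $n\ge3$. Then there is also one with a vortex at the origin and decay order $2n-1$.
\end{lem}
\begin{proof}
We place two small copies of the given equilibrium at $\pm1$ and a weak vortex at $0$. Apply Lemma~\ref{lem replace} and then Proposition~\ref{prop realize}, with $N=n-1$ and $\delta=0$. We obtain configurations $\sigma_0[g,m]$ for small $g$ and for $m$ near $(0,\dots,0,b_{n-1})$, where $b_{n-1}\neq0$ is real.

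\emph{Step 1: reduction to $n$ equations.} Let $b=(b_*,b_0,\dots,b_{n-2})$ range over a bounded subset of $\R^n$, let $\rho>0$ be small, and let $g\in\sH_R$ be small and even in $x_2$. Set
\[
\sigma^+=\rho^2\,T_{1,\rho}\,\sigma_0\big[g,(\rho^{n-1-k}b_k)_{k\le n-1}\big],\qquad\sigma'=\sigma^-+\rho^{n+1}b_*\delta_0,
\]
where $\sigma^-$ is the mirror image of $\sigma^+$ in the $x_2$-axis. By~\eqref{tail},
\begin{equation}\label{limit multipole}
\rho^{-n-1}\sigma^+=[(b_0,\dots,b_{n-1})]_1+O(\rho)
\end{equation}
as functionals on the bounded harmonic functions in $B(1,1/4)$, and the error term has Lipschitz constant $O(\rho)$ in $g$. Thus the equation
\[
g=\rho^{-2}(\bN\ast\sigma')(1+\rho\,\cdot)
\]
can be solved by the contraction principle. Its solution is $O(\rho^{n-1})$ and is continuous in $b$.

Since $Q(1+\rho y)=\rho^2Q(y)$, Proposition~\ref{prop realize} shows that $\sigma^+$ is an equilibrium in $Q+\bN\ast\sigma'$ as soon as it is balanced there. The vertical force and the torque on $\sigma^+$ vanish by symmetry in the $x_1$-axis. The force on the vortex at the origin also vanishes by symmetry. It therefore suffices to solve the $n$ equations
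\begin{equation}\label{n equations}
\rho^{-n-1}M_{2j}(\sigma^++\sigma')=0\quad(0\le j\le n-2),\qquad\rho^{-2n-2}\int\pd_1(\bN\ast\sigma')\dd\sigma^+=0,
\end{equation}
with $b_*\neq0$ and $M_{2n-2}(\sigma^++\sigma')\neq0$.

\emph{Step 2: the limit equations.} By~\eqref{limit multipole}, the left sides of~\eqref{n equations} converge uniformly in $b$ as $\rho\to0$. To describe the limits, note that $\rho^{-n-1}\int(z-y)^{-1}\dd(\sigma^++\sigma')(y)$ converges to
\[
W(z)=\frac{b_*}z+\sum_{k=0}^{n-1}b_k\Big(\frac1{(z-1)^{k+1}}+\frac{(-1)^k}{(z+1)^{k+1}}\Big)=\frac{P(z^2)}{z(z^2-1)^n}.
\]
The map $b\mapsto P$ is an affine bijection onto the real polynomials of degree at most $n$ with $P(1)=2^nb_{n-1}$. The limiting moments are the Laurent coefficients of $W$ at infinity. So the first $n-1$ limit equations are affine, and they say that $W=O(|z|^{1-2n})$ at infinity. Their solutions form the line
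\[
P(u)=P(1)\big(1+t(u-1)\big),\qquad t\in\R,
\]
and in particular these equations are independent. On this line $b_*=(-1)^nP(1)(1-t)$, and the limiting moment of order $2n-2$ is $tP(1)$.

Let $W^+$ be the principal part of $W$ at $1$. The last expression in~\eqref{n equations} converges to
\[
\frac1{2\pi}\Res_{z=1}W^+(W-W^+)=\frac1{4\pi}\Res_{z=1}W^2.
\]
On the line above, the substitution $u=z^2$ gives
\[
\Res_{z=1}W^2=\frac12\Res_{u=1}\frac{P(u)^2}{u^{3/2}(u-1)^{2n}}=\frac{P(1)^2}2\big(a_{2n-1}+2a_{2n-2}t+a_{2n-3}t^2\big),\qquad a_j=\binom{-3/2}j.
\]
Since $a_j/a_{j-1}=-(1+1/(2j))$, we have $a_{2n-2}^2>a_{2n-1}a_{2n-3}>0$. The quadratic therefore has two distinct nonzero real roots, and we choose one with $t\neq1$.

This is a nondegenerate zero of the limit system, at which $b_*$ and the moment of order $2n-2$ are nonzero. By the Brouwer degree, \eqref{n equations} has solutions that converge to it as $\rho\to0$.
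\end{proof}

\begin{prop}[Actuators in Couette flow]\label{prop couette}
Theorem~\ref{thm3} holds for $Q=x_2^2/2$.
\end{prop}
\begin{proof}
The tripole $\Gamma(\delta_i+\delta_{-i}-2\delta_0)$ is an equilibrium when $1+(2\pi)^{-1}(\Gamma/2-2\Gamma)=0$, that is, when $\Gamma=4\pi/3$. It is symmetric and has decay order $3$. Iterating Lemma~\ref{lem doubling}, we obtain a symmetric equilibrium with a vortex at the origin and $M_{\le N}=0$. Lemma~\ref{lem replace} makes it $N$-regular. Proposition~\ref{prop realize} with $\delta>0$ then gives the actuator.
\end{proof}

\section{Analysis near the patch}\label{sec patch}

In Sections~\ref{sec prelim}--\ref{sec fixed}, we fix a patch $(D,\Omega)$ as in Theorem~\ref{thm2} that is not radially symmetric about any point. By~\eqref{rigidity}, $0<\Omega<1/2$. The group $G$ of elements of $O(2)$ preserving $D$ is closed and does not contain $SO(2)$, so it is finite.

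An innermost curve $\Sigma_i$ encloses a component of $\R^2\setminus\Sigma$. In this component $\Delta\Psi$ equals $1-2\Omega$ or $-2\Omega$, and on its boundary $\Psi$ is constant. Hence $\Psi$ has a local extremum $p_0\notin\Sigma$, at which its Hessian is semidefinite and nonzero. We set
\[
Z=Gp_0,\qquad S=\{x\in\Sigma:\grad\Psi(x)=0\},\qquad d=\min\{1,\dist(\cdot,S)\},\qquad\lambda=|\grad\Psi|/d,
\]
with $d=1$ if $S$ is empty.

\subsection{Preliminary estimates and identities}\label{sec prelim}

Lemma~\ref{lem corner} in the appendix shows that $S$ is finite and that $\lambda(x)\to\infty$ as $x\to S$. We fix a thin $G$-invariant open neighborhood $U$ of $\Sigma$ such that $\overline U\cap Z=\varnothing$ and $\inf_{\overline U\setminus S}\lambda>0$. By Lemma~\ref{lem corner} near $S$, and by uniform continuity elsewhere, for small $\kappa>0$ we have
\begin{equation}\label{osc}
|\grad\Psi(x)-\grad\Psi(y)|\le\tfrac1{10}|\grad\Psi(y)|\quad\text{whenever }y\in\overline U\setminus S\text{ and }|x-y|\le4\kappa d(y).
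\end{equation}
We take $\kappa\le1/100$ so small that the $4\kappa$-neighborhoods of the curves $\Sigma_i$ are disjoint and contained in $U$.

Each $\Sigma_i$ has a side on which $\Psi-c_i$ has a strict sign near $\Sigma_i$. It is the side of $D$ if (a) or (c) holds, and the other side otherwise. We call it the \emph{preferred side}, and we choose $\varsigma_i=\pm1$ so that
\[
\Theta_i=\varsigma_i(\Psi-c_i)
\]
is positive there. Decreasing $\kappa$, we may assume that this holds within distance $4\kappa$ of $\Sigma_i$.

Near a corner, $\Theta_i$ is also positive in a sector on the other side of $\Sigma_i$. The next lemma provides a neighborhood that avoids this sector.

\begin{lem}[Pinched neighborhoods]\label{lem nbhd}
The set $\Sigma\setminus S$ is a $C^1$ curve. There exist $\kappa_0\in(0,1/2]$ and open sets $V_i\supset\Sigma_i\setminus S$, permuted by $G$ and with disjoint closures in $U$, such that the following hold.
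\begin{enumerate}
\item $V_i$ contains all points near $\Sigma_i$ on the preferred side. On $\overline{V_i}\setminus\Sigma$, the function $\Theta_i$ is positive on the preferred side and negative on the other side.
\item $\pd V_i$ is the union of a compact set on which $\Theta_i>0$ and a set on which $\Theta_i\le-\kappa_0d^2$.
\end{enumerate}
\end{lem}
\begin{proof}
For $y\in\Sigma_i\setminus S$, consider the open square with center $y$, side length $4\kappa d(y)$, and one axis parallel to $\grad\Psi(y)$. By~\eqref{osc}, the zero set of $\Theta_i$ in this square is a $C^1$ graph of slope at most $1/9$, across which $\Theta_i$ changes sign. The part of $\Sigma$ in the square lies in this graph and disconnects the square, so it is the whole graph.

Let $V_i$ be the union of the balls $B(y,\kappa d(y))$, $y\in\Sigma_i\setminus S$, and of the set of points on the preferred side at distance less than $2\kappa$ from $\Sigma_i$. The first item follows from the previous paragraph.

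A point $x\in\pd V_i$ lies in $S$, or on the preferred side at distance $2\kappa$ from $\Sigma_i$, or on the other side. In the last case, $x$ lies in the closure of one of the balls and in none of the open balls. Hence $\dist(x,\Sigma_i)\ge\kappa d(x)/2$. Integrating from the graph to $x$ and using~\eqref{osc}, we get $\Theta_i(x)\le-c\lambda(x)d(x)^2$ for some $c>0$ independent of $x$.
\end{proof}

Let $\X=C^{1/2}(\overline U)$ and $\X_0=\{\psi\in\X:\psi=0\text{ on }S\}$, so that $|\psi|\le\norm\psi_\X d^{1/2}$ for $\psi\in\X_0$. Fix a nondecreasing $\gamma\in C^\infty(\R)$ with $\gamma=0$ on $(-\infty,1]$ and $\gamma=1$ on $[2,\infty)$. Let $\gamma_i=\gamma$ if the preferred side of $\Sigma_i$ is that of $D$, and $\gamma_i=1-\gamma$ otherwise. For small $\ep>0$, put
\[
A=\kappa_0\ep^{3/4}.
\]
For $\psi\in\X_0$ with $\norm\psi_\X\le A$, we define the regularized patch
\[
\chi_\ep[\psi]=\begin{cases}\gamma_i\big((\Theta_i+\varsigma_i\psi)/\ep\big)&\text{in }\overline{V_i},\\ \one_D&\text{outside }\bigcup_i\overline{V_i}.\end{cases}
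\]
On the first part of $\pd V_i$, the argument of $\gamma_i$ exceeds $2$ when $\ep$ is small. On the second part, writing $d=u\sqrt\ep$, it is at most $\kappa_0(u^{1/2}-u^2)<1$. Thus $\chi_\ep[\psi]$ is locally constant near $\pd V_i$, including at the points of $S$. Consequently,
\begin{equation}\label{local function}
\text{near each point of $\R^2$, $\chi_\ep[\psi]$ is either constant or a smooth function of $\Psi+\psi$.}
\end{equation}
Moreover,
\begin{equation}\label{support}
\{\chi_\ep[\psi]\neq\one_D\}\subset\bigcup_i\{x\in\overline{V_i}:|\Theta_i|\le Ad^{1/2}+2\ep\}.
\end{equation}
The formal linearization of $\chi_\ep[\psi]-\one_D$ is the measure
\[
\mu_\psi=-\frac\psi{\pd_\nu\Psi}\,\arc\quad\text{on }\Sigma\setminus S.
\]

\begin{lem}[Density estimates]\label{lem density}
There is a bounded function $\varpi$ on $(0,\infty)$, with $\varpi(t)\to0$ as $t\to0$, such that for every ball $B$ of radius $t$, every $\phi\in\X_0$, every small $\ep$, and every $\psi\in\X_0$ with $\norm\psi_\X\le A$,
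\[
|\mu_\phi|(B)\le\norm\phi_\X\,t^{1/2}\varpi(t)\quad\text{and}\quad\int_B|\chi_\ep[\psi]-\one_D|\le A\,t^{1/2}\varpi(t).
\]
\end{lem}
\begin{proof}
For $K>0$, let $E_K=\bigcup_i\{x\in\overline{V_i}:|\Theta_i|\le Kd^{1/2}\}$. Let $\mathfrak n$ denote either of the measures $K^{-1}\one_{E_K}\dd x$ and $d^{-1/2}\lambda^{-1}\arc$. We claim that $\mathfrak n(B)\le t^{1/2}\varpi_0(t)$, where $\varpi_0$ is bounded, tends to zero at $0$, and does not depend on $K$. It suffices to consider small balls $B(y,t)$ with $y\in\overline U$.

Suppose that $t\le\kappa d(y)$. By~\eqref{osc}, each line parallel to $\grad\Psi(y)$ meets $E_K\cap B$ in a set of length at most $CKd(y)^{1/2}/|\grad\Psi(y)|$. Also $\arc(B)\le Ct$. For both measures we get
\begin{equation}\label{whitney}
\mathfrak n(B(y,t))\le Ct^{1/2}\,\frac{(t/d(y))^{1/2}}{\lambda(y)}.
\end{equation}
The last factor tends to zero with $t$, uniformly over such $y$, because $\lambda\to\infty$ at $S$.

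If $t>\kappa d(y)$, then $B\subset B(a,Ct)$ for some $a\in S$. Each dyadic annulus about $a$ is covered by a bounded number of balls $B(y',\kappa d(y'))$. Summing~\eqref{whitney} over them gives $\mathfrak n(B)\le Ct^{1/2}\sup_{0<d\le Ct}\lambda^{-1}$. This proves the claim, and the first estimate follows since $|\mu_\phi|\le\norm\phi_\X d^{-1/2}\lambda^{-1}\arc$.

For the second estimate, let $\eta\in(0,1]$. Where $d\ge\eta\sqrt\ep$, we have $2\ep\le C\eta^{-1/2}Ad^{1/2}$. So the set~\eqref{support} is contained in $E_K\cup\{d<\eta\sqrt\ep\}$ with $K=C\eta^{-1/2}A$. The second of these sets meets $B$ in area at most $C\min\{t,\eta\sqrt\ep\}^2\le Ct^{1/2}\eta^{3/2}A$. Hence
\[
\int_B|\chi_\ep[\psi]-\one_D|\le CAt^{1/2}\big(\eta^{-1/2}\varpi_0(t)+\eta^{3/2}\big),
\]
and we take $\eta=\min\{1,\varpi_0(t)^{1/2}\}$.
\end{proof}

\begin{prop}[Uniform linearization]\label{prop linearize}
The operator $\phi\mapsto\bN\ast\mu_\phi$ is compact from $\X_0$ to $\X$. Moreover, as $\ep\to0$,
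\[
\sup\big\{\norm{\bN\ast(\chi_\ep[\psi]-\one_D-\mu_\psi)}_\X:\psi\in\X_0,\ \norm\psi_\X\le A\big\}=o(A).
\]
\end{prop}
\begin{proof}
Compactness follows from Lemmas~\ref{lem density} and~\ref{lem potential}. For the second claim, take $\ep_k\to0$ and $\psi_k=A_k\phi_k$ with $\norm{\phi_k}_\X\le1$. Passing to a subsequence, we may assume that $\phi_k\to\phi$ uniformly. Set
\[
\xi_k=A_k^{-1}(\chi_{\ep_k}[\psi_k]-\one_D)-\mu_{\phi_k}.
\]
By the same two lemmas, the sequence $\bN\ast\xi_k$ is precompact in $\X$. It is therefore enough to show that $\xi_k\to0$ in the sense of distributions.

By Lemma~\ref{lem density}, the mass of $\xi_k$ near $S$ is uniformly small. By~\eqref{support}, $\xi_k$ vanishes on any compact set disjoint from $\Sigma$ when $k$ is large. So we may work near a point of $\Sigma_i\setminus S$, in $C^1$ coordinates $(s,t)$ such that $t=\Theta_i$ and $s$ is arclength on $\{t=0\}$. The area element at $t=0$ is $|\grad\Psi|^{-1}\dd s\dd t$.

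Substitute $t=A_k\tau$, and recall that $\ep_k/A_k\to0$. The function $\chi_{\ep_k}[\psi_k]-\one_D$ is bounded and is supported in $|\tau|\le2$. It converges almost everywhere to
\[
\pm\big(\one_{\{\tau+\varsigma_i\phi(s,0)>0\}}-\one_{\{\tau>0\}}\big),
\]
with the plus sign if the preferred side is that of $D$. The integral of this limit in $\tau$ is $\pm\varsigma_i\phi(s,0)$, and $\pm\varsigma_i\pd_\nu\Psi=-|\grad\Psi|$. By dominated convergence, the first term of $\xi_k$ tends to $\mu_\phi$. So does $\mu_{\phi_k}$.
\end{proof}

\subsection{Key consequences of unique continuation}

The actuator at each $p\in Z$ must be balanced. One of the balancing conditions, namely that the total torque about the origin vanishes, will hold automatically. Accordingly, we fix a $G$-invariant complement $\mathfrak C$ in $\fe^Z$ of the line spanned by $(x^\perp)_{p\in Z}$. The linearization of the full problem is the operator $\mathcal L_N:\X_0\times\M_N^Z\to\X\times\mathfrak C^*$ given by
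\[
\mathcal L_N(\phi,m)=\Big(\phi-\bN\ast\mu_\phi-\sum_{p\in Z}\bN\ast[m_p]_p,\quad(X_p)_p\mapsto\sum_{p\in Z}\langle[m_p]_p,X_p\cdot\grad\Psi\rangle\Big).
\]
The next result takes the place of the nondegeneracy hypothesis.

\begin{prop}[Surjectivity]\label{prop onto}
For some $N\ge2$, the operator $\mathcal L_N$ has a bounded $G$-equivariant right inverse.
\end{prop}
\begin{proof}
The space $\X_0$ has finite codimension in $\X$, so $\mathcal L_N$ is Fredholm by Proposition~\ref{prop linearize}. If it is onto, then it has a bounded right inverse, which we average over $G$.

Suppose that no $\mathcal L_N$ is onto. The annihilators of the ranges form a decreasing sequence of nonzero finite-dimensional spaces, so they have a common nonzero element $(\Lambda,(X_p)_p)\in\X^*\times\mathfrak C$. We regard $\Lambda$ as a compactly supported distribution and set $w=\bN\ast\Lambda$. Testing with all multipoles shows that the harmonic functions $w$ and $X_p\cdot\grad\Psi$ have the same Taylor series at $p$. Thus
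\begin{equation}\label{annihilate}
w=X_p\cdot\grad\Psi\ \text{ near each }p\in Z,\qquad\Lambda(\phi)=\Lambda(\bN\ast\mu_\phi)\ \text{ for all }\phi\in\X_0.
\end{equation}

\emph{Step 1: the equation for $w$.} Since $\Sigma$ is Lipschitz, $\int_Bd^{-1/2}\dd\arc\le Ct^{1/2}$ for balls $B$ of radius $t$. By~\eqref{annihilate} and Lemma~\ref{lem potential},
\[
|\Lambda(\phi)|\le C\sup_{\Sigma\setminus S}\frac{|\phi|}{d^{1/2}\lambda}\quad\text{for }\phi\in\X_0.
\]
The function $\phi/(d^{1/2}\lambda)$ is continuous on $\Sigma\setminus S$ and tends to zero at $S$. By the Hahn--Banach and Riesz theorems, there is a locally finite measure $\mathfrak m$ on $\Sigma\setminus S$ such that $\Lambda(\phi)=\int\phi\dd\mathfrak m$ for all $\phi\in\X_0$. In particular, $w$ is harmonic off $\Sigma$.

Let $B$ be a small ball centered on $\Sigma\setminus S$, and let $\eta\in C_{\mathrm c}^\infty(U\setminus S)$ equal one near $\overline B$. In $B$ we have
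\[
w(y)=\bN\ast(\eta\mathfrak m)(y)+\Lambda\big((1-\eta)\bN(\cdot-y)\big).
\]
The second term is harmonic. By Minkowski's inequality, the first is defined $\arc$-almost everywhere and belongs to $L^2(\arc)$. For $\phi\in C_{\mathrm c}^\infty(B)$, we split $\bN\ast\mu_\phi$ with the same cutoff and apply Fubini's theorem to obtain
\[
\int\phi\dd\mathfrak m=\Lambda(\bN\ast\mu_\phi)=\int w\dd\mu_\phi=\int\phi\dd\mu_w.
\]
So $\mathfrak m=\mu_w$. This measure has a locally square integrable density on $\Sigma\setminus S$, and hence $\bN\ast(\eta\mathfrak m)$ is continuous. We conclude that $v=w$ satisfies
\begin{equation}\label{jacobi}
v\in C^0(\R^2\setminus S)\quad\text{and}\quad\Delta v=\mu_v\ \text{ in }\R^2\setminus S.
\end{equation}
For every $X\in\fe$, the function $v=X\cdot\grad\Psi$ satisfies~\eqref{jacobi} too. Indeed, $\Delta v=X\cdot\grad\one_D=-(X\cdot\nu)\arc$, and $v=(X\cdot\nu)\pd_\nu\Psi$ on $\Sigma\setminus S$.

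\emph{Step 2: unique continuation.} Suppose that a solution $v$ of~\eqref{jacobi} vanishes near a point off $\Sigma$. It then vanishes on the component of $\R^2\setminus\Sigma$ containing that point. By continuity it vanishes on the boundary of this component, away from $S$. There $\mu_v=0$, so $v$ is harmonic across this boundary, and it vanishes on the adjacent components. Repeating the argument gives $v=0$ on $\R^2\setminus S$.

\emph{Step 3: conclusion.} By~\eqref{annihilate} and Step 2, $w=X_p\cdot\grad\Psi$ on $\R^2\setminus S$ for every $p\in Z$. At infinity we have $w=O(\log|x|)$, whereas $X_p\cdot\grad\Psi=-\Omega X_p(0)\cdot x+O(1)$. Since $\Omega\neq0$, each $X_p$ is a multiple of $x^\perp$. Since $D$ is not radial, $x^\perp\cdot\grad\Psi\not\equiv0$, and so the multiples are all equal. By the choice of $\mathfrak C$, they are zero.

Hence $w=0$ off $S$ and $\mathfrak m=0$. The functional $\Lambda$ then vanishes on $\X_0$, so it is a combination of point masses on $S$. Its potential $w$ vanishes off $S$, so $\Lambda=0$. This is a contradiction.
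\end{proof}

\subsection{Solution of the perturbed equations}\label{sec fixed}

Fix $N$ and a right inverse $\mathcal B$ of $\mathcal L=\mathcal L_N$ as in Proposition~\ref{prop onto}. For $p\in Z$, let $Q_p(y)=y\cdot\grad^2\Psi(p)y/2$. Let $\sigma^{p_0}$ be an actuator of order $N$ for $Q_{p_0}$ and the stabilizer of $p_0$ in $G$, as provided by Theorem~\ref{thm3}. (The proof of that theorem uses only Section~\ref{sec actuators}.) Transporting it by $G$ gives an actuator $\sigma^p$ for each $Q_p$, which is well defined by equivariance.

\begin{prop}[Existence for the perturbed equations]\label{prop exist}
Define $r$ by $r^{N+5/2}=A$. For all small $\ep$, there exist $\psi\in\X_0$ with $\norm\psi_\X\le A$, and functions $\sigma_p\in C_{\mathrm c}^\infty(B(p,Rr))$ with $|\sigma_p|+r|\grad\sigma_p|\le C$, such that
\[
\omega_\ep=\chi_\ep[\psi]+\sum_{p\in Z}\sigma_p
\]
is a smooth $G$-invariant solution of~\eqref{euler} whose relative stream function $\Psi_\ep$ equals $\Psi+\psi$ on $\overline U$.
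\end{prop}
\begin{proof}
Fix $\varrho>0$ such that the closed balls $\overline{B(p,2\varrho)}$ are disjoint from each other and from $\overline U$. Let $\mathcal K$ be the closed convex set of $G$-invariant triples $(\psi,m,q)$ in which
\[
(\psi,m)\in\X_0\times\M_N^Z,\qquad\norm\psi_\X+|m|\le A,
\]
and $q=(q_p)_{p\in Z}$ consists of harmonic functions on the balls $B(p,\varrho)$ with $\sup|q_p|\le r^3$. The function $q_p$ stands for the perturbation of the stream function felt by the actuator at $p$. For $(\psi,m,q)\in\mathcal K$, define
\[
h_p(y)=\frac{(\Psi+q_p)(p+ry)-\Psi(p)}{r^2}-Q_p(y),\qquad\sigma_p=r^2\,T_{p,r}\,\sigma^p\big[h_p,(r^{-k-2}m_{p,k})_{k\le N}\big].
\]
Since $\grad\Psi(p)=0$ and $\Delta\Psi$ is constant near $p$, the function $h_p$ is harmonic and $O(r)$ on $B_R$. The second argument of $\sigma^p$ is $O(r^{1/2})$. So $\sigma_p$ is well defined for small $\ep$, and it obeys the stated bounds. By scaling, $\sigma_p$ is steady in $\Psi+q_p$ whenever it is balanced in $\Psi+q_p$. By~\eqref{tail},
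\begin{equation}\label{actuator tail}
\sigma_p-[m_p]_p=O(r^{N+3})=o(A)
\end{equation}
as functionals on the bounded harmonic functions in $B(p,\varrho/2)$. In particular $\sigma_p=O(A)$ in this norm.

Define $\mathcal F:\mathcal K\to\X\times\mathfrak C^*$ and $\mathcal Q=(\mathcal Q_p)_{p\in Z}$ by
\begin{align*}
\mathcal F&=\Big(\psi-\bN\ast\Big(\chi_\ep[\psi]-\one_D+\sum_p\sigma_p\Big),\quad(X_p)_p\mapsto\sum_p\int\sigma_p\,X_p\cdot\grad(\Psi+q_p)\Big),\\
\mathcal Q_p&=\bN\ast\Big(\chi_\ep[\psi]-\one_D+\sum_{p'\neq p}\sigma_{p'}\Big)\Big|_{B(p,\varrho)}.
\end{align*}
Proposition~\ref{prop linearize} and~\eqref{actuator tail} give $\mathcal L(\psi,m)-\mathcal F(\psi,m,q)=o(A)$, uniformly on $\mathcal K$. By Lemma~\ref{lem density} and~\eqref{actuator tail}, the potential defining $\mathcal Q_p$ is harmonic and of size $O(A)=o(r^3)$ on $B(p,2\varrho)$. Both $\mathcal F$ and $\mathcal Q$ take $G$-invariant values. Hence, for small $\ep$, the map
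\[
(\psi,m,q)\mapsto\Big(\mathcal B\big(\mathcal L(\psi,m)-\mathcal F(\psi,m,q)\big),\ \mathcal Q(\psi,m,q)\Big)
\]
sends $\mathcal K$ into itself.

This map is continuous, and its image is precompact. Indeed, the term $\psi$ cancels in $\mathcal L-\mathcal F$, the operator $\psi\mapsto\bN\ast\mu_\psi$ is compact, and the remaining potentials are bounded in $C^1$. By Schauder's theorem there is a fixed point. Applying $\mathcal L$ to its first component shows that $\mathcal F=0$, and its second component says that $q=\mathcal Q$. For $\Psi_\ep=\bN\ast\omega_\ep-\Omega|x|^2/2$, these equations give
\[
\Psi_\ep=\Psi+\psi\ \text{ on }\overline U,\qquad\Psi_\ep=\Psi+q_p+\bN\ast\sigma_p\ \text{ on }B(p,\varrho).
\]
By~\eqref{local function} and elliptic regularity, $\chi_\ep[\psi]$ is smooth and $\grad^\perp\Psi_\ep\cdot\grad\chi_\ep[\psi]=0$.

It remains to show that each $\sigma_p$ is balanced. By~\eqref{self}, $\int\omega_\ep\,x^\perp\cdot\grad\Psi_\ep=0$. By~\eqref{self} and~\eqref{steady balanced}, the part $\chi_\ep[\psi]$ contributes nothing to this integral. Therefore
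\[
\sum_{p\in Z}\int\sigma_p\,x^\perp\cdot\grad(\Psi+q_p)=0.
\]
Together with $\mathcal F=0$, this shows that $\sum_p\int\sigma_p\,X_p\cdot\grad(\Psi+q_p)=0$ for all $(X_p)_p\in\fe^Z$. So each $\sigma_p$ is balanced in $\Psi+q_p$, and hence $\grad^\perp\Psi_\ep\cdot\grad\sigma_p=0$.
\end{proof}

\subsection{Synthesis}\label{sec synthesis}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The statement is invariant under rotations, and under multiplication of $Q$, $h$, $m$, and $\sigma$ by a common nonzero constant. So we may assume that $Q=(\beta x_1^2+x_2^2)/2$ with $0\le\beta\le1$. Propositions~\ref{prop elliptic} and~\ref{prop couette} cover these cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $D$ is radially symmetric about some point, then that point is the origin or $\Omega=0$. In either case we take $Z=\varnothing$ and convolve $\one_D$ with a nonnegative radial mollifier of width $\ep$.

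Otherwise, let $\omega_\ep$ be given by Proposition~\ref{prop exist}, so that the first two conclusions hold. The functions $\omega_\ep$ are uniformly bounded and have uniformly bounded supports. Hence $\grad\Psi_\ep$ is uniformly bounded on $U$, and $|\grad\omega_\ep|\le C(\ep^{-1}+r^{-1})\le C/\ep$. Lemma~\ref{lem density} gives
\[
\norm{\omega_\ep-\one_D}_{L^1}\le C(A+r^2)\le C\ep^\theta,\qquad\theta=3/(2N+5).
\]
Together with~\eqref{support}, this proves the third conclusion. It also shows that $\omega_\ep\to\one_D$ in $L^s$ for all $s<\infty$, which implies that $\grad(\Psi_\ep-\Psi)\to0$ in $C^\alpha_{\mathrm b}(\R^2)$ for all $\alpha<1$.

We turn to the total variation. The actuators contribute $O(r)$. Write $\chi=\chi_\ep[\psi]$. Since $\psi\to0$ in $C^1$, the curves $\{\Theta_i+\varsigma_i\psi=\ep t\}\cap V_i$ converge to $\Sigma_i$ in $C^1$ away from $S$, uniformly for $t\in[1,2]$. By the coarea formula, $\int\eta|\grad\chi|\to\int\eta\dd\arc$ for every continuous $\eta$ that vanishes near $S$. It therefore suffices to show that
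\begin{equation}\label{tv corner}
\int_{B(a,t)}|\grad\chi|\le Ct\quad\text{for }a\in S\text{ and small }t,\text{ uniformly in }\ep.
\end{equation}

Let $x$ be a point near $a$ at which $\grad\chi\neq0$. Using Lemma~\ref{lem corner} and Young's inequality, we have at $x$
\[
\ep\le|\Theta_i|+Ad^{1/2}\le C\lambda d^2+\ep/2.
\]
Thus $A\le C\lambda^{3/4}d^{3/2}$ at $x$. Since $|\Delta\psi|\le1$ and $|\psi|\le Ad^{1/2}$ in $U$, the interior gradient estimate on $B(x,d(x)/2)$ gives
\[
|\grad\psi|\le C(Ad^{-1/2}+d)\le C\lambda^{-1/4}|\grad\Psi|\le\tfrac14|\grad\Psi|\quad\text{at }x,
\]
provided that $x$ lies in a small neighborhood of $a$ that does not depend on $\ep$.

Now let $y\neq a$ be near $a$, and let $e=\grad\Psi(y)/|\grad\Psi(y)|$. By the last bound and~\eqref{osc}, in $B(y,\kappa d(y))$ the derivative $\pd_e\chi$ has one sign and $|\grad\chi|\le C|\pd_e\chi|$. Since $0\le\chi\le1$, the integral of $|\grad\chi|$ over this ball is at most $Cd(y)$. Summing over dyadic annuli proves~\eqref{tv corner}.
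\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The radial case is handled by mollification, as above. Otherwise $\Omega<1/2$ by~\eqref{rigidity}. Each $\Sigma_i$ is the entire boundary of a component of $D$, in which $\Delta\Psi=1-2\Omega>0$. By the maximum principle, condition (a) of Theorem~\ref{thm2} holds.
\end{proof}

\appendix
\section{Tools from analysis}\label{appendix}

\subsection{Stagnation points on the boundary}

The following lemma is all that we need about corners. Its proof follows the approach of~\cite{WZZ}, which rests on a monotonicity formula of Weiss type~\cite{MW}. The splitting off of a harmonic quadratic polynomial is as in~\cite{ASW}.

\begin{lem}[Superlinear growth of the velocity]\label{lem corner}
Let $(D,\Omega)$ be a rotating patch with $0<\Omega<1/2$. Suppose that $\Sigma_i$ satisfies (a) or (b), and let $a\in\Sigma_i$ satisfy $\grad\Psi(a)=0$. Then $|\grad\Psi(y)|/|y-a|\to\infty$ as $y\to a$. For $y\neq a$ near $a$, we also have $|\Psi(y)-c_i|\le C|y-a||\grad\Psi(y)|$ and
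\[
|\grad\Psi(x)-\grad\Psi(y)|\le\tfrac1{10}|\grad\Psi(y)|\quad\text{whenever }|x-y|\le\tfrac1{20}|y-a|.
\]
\end{lem}
\begin{proof}
For $0<s\le1$, set $\Psi_s(x)=s^{-2}(\Psi(a+sx)-c_i)$ and $D_s=(D-a)/s$. Since $\grad\Psi(a)=0$,
\[
\Psi_s(x)=-\frac\Omega2|x|^2+\int_{D_s}\big(\bN(y-x)-\bN(y)+x\cdot\grad\bN(y)\big)\dd y.
\]
Let $P_s(x)=\frac12\int_{D_s\setminus B_1}x\cdot\grad^2\bN(y)x\dd y$. This is a harmonic quadratic form, so $|\grad P_s(x)|=L(s)|x|$ for some $L(s)\ge0$. Since $\grad^3\bN$ is integrable at infinity, $\Psi_s-P_s$ is bounded in $C^{1,1/2}(B_R)$ for every $R$, uniformly in $s$. All three claims follow, by taking $s=|y-a|$, once we show that $L(s)\to\infty$ as $s\to0$.

Suppose instead that $L(s_k)$ is bounded along some sequence $s_k\to0$. After passing to a subsequence, $\Psi_{s_k}\to\Psi_0$ in $C^1_{\mathrm{loc}}$, and $D_{s_k}$ converges locally to the region $D_0$ below a Lipschitz graph through the origin. We have $\Delta\Psi_0=\one_{D_0}-2\Omega$, and $\Psi_0=0$ on $\pd D_0$. Define
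\[
\mathcal W(s)=\int_{B_1}\big(|\grad\Psi_s|^2+2(\one_{D_s}-2\Omega)\Psi_s\big)-2\int_{\pd B_1}\Psi_s^2.
\]
Because $\Psi=c_i$ on $\Sigma$ near $a$, we have $\pd_s(\one_{D_s}\Psi_s)=\one_{D_s}\pd_s\Psi_s$ in $B_1$ for small $s$. Also $s\pd_s\Psi_s=x\cdot\grad\Psi_s-2\Psi_s$. An integration by parts gives
\[
\mathcal W'(s)=\frac2s\int_{\pd B_1}(x\cdot\grad\Psi_s-2\Psi_s)^2\ge0.
\]
Since $\mathcal W(s_k)$ is bounded, $\mathcal W$ has a finite limit at $0$. Hence $\mathcal W(t_2s_k)-\mathcal W(t_1s_k)\to0$ for all $0<t_1<t_2$, and so $\Psi_0$ is homogeneous of degree two.

It follows that $D_0$ is a sector. In suitable polar coordinates, $D_0=\{0<\vartheta<\vartheta_0\}$ with $0<\vartheta_0<2\pi$, and $\Psi_0=|x|^2g(\vartheta)$, where
\[
g''+4g=\one_{(0,\vartheta_0)}-2\Omega,\qquad g(0)=g(\vartheta_0)=0.
\]
Integrating against $e^{2i\vartheta}$ over the circle gives $\vartheta_0=\pi$. Integrating against $|\sin\vartheta|$ over the two half circles then gives
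\[
3\int_0^\pi g\,|\sin\vartheta|\dd\vartheta=2(1-2\Omega)>0,\qquad3\int_\pi^{2\pi}g\,|\sin\vartheta|\dd\vartheta=-4\Omega<0.
\]
But (a) implies that $g\le0$ on $(0,\pi)$, and (b) implies that $g\ge0$ on $(\pi,2\pi)$. Either way we have a contradiction.
\end{proof}

\subsection{A potential estimate}

\begin{lem}[H\"older bounds from density bounds]\label{lem potential}
Let $U\subset\R^2$ be bounded and open, and let $\varpi$ be a bounded function on $(0,\infty)$. Consider the signed measures $\mu$ on $\overline U$ such that $|\mu|(B(x,t))\le t^{1/2}\varpi(t)$ for all $x$ and $t$. They satisfy $\norm{\bN\ast\mu}_{C^{1/2}(\overline U)}\le C\sup\varpi$. If $\varpi(t)\to0$ as $t\to0$, then their potentials form a precompact subset of $C^{1/2}(\overline U)$.
\end{lem}
\begin{proof}
Summing over dyadic annuli gives $|\bN\ast\mu|\le C\sup\varpi$ on $\overline U$. Let $t=|x-x'|$. If the distance from $y$ to $\{x,x'\}$ lies between $2^{j-1}t$ and $2^jt$, where $j\in\mathbb Z$, then $|\bN(x-y)-\bN(x'-y)|\le C\min\{1+|j|,2^{-j}\}$. Hence
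\[
|\bN\ast\mu(x)-\bN\ast\mu(x')|\le Ct^{1/2}\sum_{j\in\mathbb Z}\min\{1+|j|,2^{-j}\}\,2^{j/2}\,\varpi(2^jt).
\]
The series is at most $C\sup\varpi$, which proves the first claim. If $\varpi(t)\to0$, then the series tends to zero with $t$, by dominated convergence. The potentials then share a modulus of continuity that is $o(t^{1/2})$, and the Arzel\`a--Ascoli theorem gives the second claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ASW} J. Andersson, H. Shahgholian, and G. S. Weiss. Uniform regularity close to cross singularities in an unstable free boundary problem. \emph{Comm. Math. Phys.} 296, 2010.
\bibitem{Aref} H. Aref, P. K. Newton, M. A. Stremler, T. Tokieda, and D. L. Vainchtein. Vortex crystals. \emph{Adv. Appl. Mech.} 39, 2003.
\bibitem{Bu} J. Burbea. Motions of vortex patches. \emph{Lett. Math. Phys.} 6, 1982.
\bibitem{CLW} D. Cao, Z. Liu, and J. Wei. Regularization of point vortices pairs for the Euler equation in dimension two. \emph{Arch. Ration. Mech. Anal.} 212, 2014.
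\bibitem{CCG1} A. Castro, D. C\'ordoba, and J. G\'omez-Serrano. Uniformly rotating analytic global patch solutions for active scalars. \emph{Ann. PDE} 2, 2016.
\bibitem{CCG2} A. Castro, D. C\'ordoba, and J. G\'omez-Serrano. Uniformly rotating smooth solutions for the incompressible 2D Euler equations. \emph{Arch. Ration. Mech. Anal.} 231, 2019.
\bibitem{DZ} G. S. Deem and N. J. Zabusky. Vortex waves: stationary ``V states,'' interactions, recurrence, and breaking. \emph{Phys. Rev. Lett.} 40, 1978.
\bibitem{EH1} T. M. Elgindi and Y. Huang. Regular and singular steady states of the 2D incompressible Euler equations near the Bahouri--Chemin patch. \emph{Arch. Ration. Mech. Anal.} 249, 2025.
\bibitem{EH2} T. M. Elgindi and Y. Huang. On the flexibility of 2D Euler steady states. arXiv:2604.12962, 2026.
\bibitem{FWZ} B. Fan, Y. Wang, and W. Zhan. Remarks on radial symmetry of stationary and uniformly-rotating solutions for the 2D Euler equation. arXiv:2506.05034, 2025.
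\bibitem{GPSY} J. G\'omez-Serrano, J. Park, J. Shi, and Y. Yao. Symmetry in stationary and uniformly rotating solutions of active scalar equations. \emph{Duke Math. J.} 170, 2021.
\bibitem{HMW} Z. Hassainia, N. Masmoudi, and M. H. Wheeler. Global bifurcation of rotating vortex patches. \emph{Comm. Pure Appl. Math.} 73, 2020.
\bibitem{HW} Z. Hassainia and M. H. Wheeler. Multipole vortex patch equilibria for active scalar equations. \emph{SIAM J. Math. Anal.} 54, 2022.
\bibitem{HM} T. Hmidi and J. Mateu. Existence of corotating and counter-rotating vortex pairs for active scalar equations. \emph{Comm. Math. Phys.} 350, 2017.
\bibitem{HMV} T. Hmidi, J. Mateu, and J. Verdera. Boundary regularity of rotating vortex patches. \emph{Arch. Ration. Mech. Anal.} 209, 2013.
\bibitem{HHMV} F. de la Hoz, T. Hmidi, J. Mateu, and J. Verdera. Doubly connected V-states for the planar Euler equations. \emph{SIAM J. Math. Anal.} 48, 2016.
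\bibitem{HTZ} D. Huang, J. Tong, and X. Zheng. Uniformly rotating vortex patches with 90-degree corners. arXiv:2608.13134, 2026.
\bibitem{Ka} N. Kapouleas. Complete constant mean curvature surfaces in Euclidean three-space. \emph{Ann. of Math.} 131, 1990.
\bibitem{MW} R. Monneau and G. S. Weiss. An unstable elliptic free boundary problem arising in solid combustion. \emph{Duke Math. J.} 136, 2007.
\bibitem{RS} R.-O. Radu and N. Stevenson. Desingularization of nondegenerate rotating vortex patches. arXiv:2511.18592, 2025.
\bibitem{SV} D. Smets and J. Van Schaftingen. Desingularization of vortices for the Euler equation. \emph{Arch. Ration. Mech. Anal.} 198, 2010.
\bibitem{WZZ} Y. Wang, G. Zhang, and M. Zhou. Boundary regularity of uniformly rotating vortex patches and an unstable elliptic free boundary problem. arXiv:2306.03498, 2023.
\end{thebibliography}
\end{document}
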